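# A passive-tracer proof of convergence to the Oseen vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallay and Wayne proved that every solution of the two-dimensional Navier–Stokes equation with integrable vorticity converges to an Oseen vortex. We give a short direct proof of the full theorem. We release a Gaussian passive tracer into the flow and show that the vorticity becomes proportional to it. The tracer's second moment then grows asymptotically at the rate of pure diffusion, which forces the tracer to be asymptotically Gaussian. The proof needs no compactness argument, no uniqueness theorem for Dirac data, and none of the kernel estimates of Osada or Carlen–Loss.

## 1. Introduction

Consider the vorticity equation on $\mathbb R^2$,

$$
\partial_t\omega+u\cdot\nabla\omega=\Delta\omega,\qquad u=K*\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2}. \tag{1}
$$

The Oseen vortex of unit circulation has vorticity and velocity

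$$
g_t(x)=\frac1{4\pi t}e^{-|x|^2/(4t)},\qquad (K*g_t)(x)=\frac{x^\perp}{2\pi|x|^2}\bigl(1-e^{-|x|^2/(4t)}\bigr).
$$

**Theorem** (Gallay–Wayne [GW, Theorem 1.2]). *Let $\omega_0\in L^1(\mathbb R^2)$, let $\alpha=\int\omega_0$, and let $\omega$ be the solution of (1) with initial value $\omega_0$. Then*

$$
\lim_{t\to\infty}t^{1-\frac1p}\|\omega(t)-\alpha g_t\|_p=0\qquad(1\le p\le\infty),
$$

$$
\lim_{t\to\infty}t^{\frac12-\frac1q}\|u(t)-\alpha K*g_t\|_q=0\qquad(2<q\le\infty).
$$

### Earlier proofs

Giga and Kambe [GK] treated small data. Carpio [Ca] treated small $|\alpha|$. By rescaling and compactness, she also reduced the general case to the uniqueness of the solution with initial value $\alpha\delta_0$.

Gallay and Wayne [GW] work in similarity variables. They prove that trajectories are relatively compact in $L^1$ and in weighted $L^2$ spaces, and apply LaSalle's principle to two Lyapunov functions, the $L^1$ norm and the relative entropy. They use the Gaussian bounds of Carlen–Loss [CL] and Osada [Os] for the fundamental solution of the advection–diffusion equation.

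The simplest earlier route that I know combines Carpio's reduction with one of the two uniqueness proofs in Gallagher–Gallay–Lions [GGL]. One uses the logarithmic Sobolev inequality and the other uses rearrangements. Both rest on a representation formula derived from the Gaussian upper bound and Osada's uniform Hölder estimate. For expositions, see [GGS, Ga, GM].

Explicit convergence times are known for localized vorticity of one sign [GW], and for strongly localized vorticity of arbitrary sign (Gallay–Rodrigues [GR]).

### What is new

The contribution of this paper is the proof. Its organizing device is the decomposition

$$
\omega=\alpha\rho+\theta ,
$$

where $\rho$ is the passive scalar that equals $g_1$ at time $1$ and is carried by the actual velocity $u$. Whatever $\omega_0$ is, $\rho$ is positive and rapidly decreasing, so its moments and entropy can be computed directly. All sign changes and slow decay go into $\theta$. This remainder has integral zero and solves a *linear* equation that contracts $L^1$, so slow decay is handled by density.

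The following parts of the earlier proofs disappear.

| Used in [GW], and in [Ca] with [GGL] | Replacement here |
|---|---|
| Scale-invariant Gaussian bounds for the fundamental solution | A one-line subsolution computation and a second moment |
| Scale-invariant gradient or Hölder estimates | Not needed |
| Compactness of rescaled solutions and passage to a limit solution | Not needed |
| Classification of complete trajectories, or uniqueness for Dirac data | Lemmas 2 and 3, two short statements about a linear equation |

The tools that remain are listed in Section 2, and all of them already underlie the entropy proof in [GGL]. The other results of [GW], namely uniqueness for Dirac data and sharp rates in weighted spaces, are neither used nor reproved.

Several ideas are borrowed. The plan of first cancelling opposite signs and then using entropy is that of [GW], who credit Villani and Dolbeault for suggesting entropy; [GR] is a quantitative predecessor. Identifying the Gaussian by its second moment appears in [GGL]. Lemma 1 is an analytic form of the familiar combination of Girsanov's theorem with the Cauchy–Schwarz inequality. Lemma 2 is an overlap argument in the manner of Doeblin.

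## 2. Standard facts

Integrals are over $\mathbb R^2$ unless stated otherwise, and $\mathcal S$ is the Schwartz space. Constants denoted by $C$ do not depend on time.

**(a) The solution** [BA, Br, Ka]; see also [GGS, Chapter 2]. For $\omega_0\in L^1$, equation (1) has a unique solution in $C([0,\infty);L^1)\cap C((0,\infty);L^\infty)$, and $\int\omega(t)=\alpha$. For $t>0$, both $\omega$ and $u$ are smooth and $\operatorname{div}u=0$. They and all their derivatives are bounded on $\mathbb R^2\times[1,T]$ for every finite $T$.

**(b) The linear equation** [Fr]. Fix this $u$ and put

$$
L=\partial_t+u\cdot\nabla-\Delta .
$$

For $1\le s\le t$, let $P_{t,s}$ be the solution operator of $L\theta=0$ from time $s$ to time $t$. We use only the textbook theory for smooth bounded coefficients on finite time intervals.

* The weak maximum principle holds for bounded classical subsolutions. In particular, $P_{t,s}$ preserves order, $P_{t,s}P_{s,r}=P_{t,r}$, and $\omega(t)=P_{t,1}\omega(1)$.
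* Since $\operatorname{div}u=0$, the operator $P_{t,s}$ preserves integrals and is a contraction on every $L^p$.
* If $f\in\mathcal S$, then $t\mapsto P_{t,s}f$ belongs to $C^1([s,\infty);\mathcal S)$.

**(c) Three classical inequalities.** Nash's inequality [Na] states that $\|f\|_2^2\le C\|f\|_1\|\nabla f\|_2$ for $f\in\mathcal S$. The Csiszár–Kullback–Pinsker inequality and the Gaussian logarithmic Sobolev inequality (see [AMTU, Gr]) state that every smooth positive probability density $f$ satisfies

$$
\tfrac12\|f-g_t\|_1^2\ \le\ \int f\log\frac f{g_t}\ \le\ t\int f\,\Bigl|\nabla\log\frac f{g_t}\Bigr|^2 . \tag{2}
$$

Everything else is proved below.

**One norm suffices.** Put

$$
[f]_t=\|f\|_1+t\|f\|_\infty .
$$

For $1\le p\le\infty$ and $2<q\le\infty$,

$$
t^{1-\frac1p}\|f\|_p\le[f]_t,\qquad t^{\frac12-\frac1q}\|K*f\|_q\le C_q[f]_t . \tag{3}
$$

The first bound is interpolation. For the second, split $K$ at $|x|=\sqrt t$. Young's inequality gives $\|K*f\|_q\le\sqrt t\,\|f\|_q+C_qt^{1/q-1/2}\|f\|_1$, and we apply the first bound. It is therefore enough to prove that $[\omega(t)-\alpha g_t]_t\to0$.

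**Nash's smoothing estimate.** We have

$$
\|P_{t,s}f\|_\infty\le \frac{C}{t-s}\|f\|_1 . \tag{4}
$$

Indeed, take $f\in\mathcal S$ with $\|f\|_1=1$ and let $y(t)=\|P_{t,s}f\|_2^2$. Nash's inequality gives $y'=-2\|\nabla P_{t,s}f\|_2^2\le-y^2/C$. Hence $\|P_{t,s}\|_{L^1\to L^2}\le C(t-s)^{-1/2}$. The adjoint of $P_{t,s}$ is the solution operator for the divergence-free drift $-u(x,s+t-\cdot)$, so the same bound holds from $L^2$ to $L^\infty$. Composing at the midpoint of $[s,t]$ gives (4).

By (4) for $t\ge2$, and by contraction for $t\le2$, the quantity $[P_{t,1}f]_t$ is bounded on $[1,\infty)$ whenever $f\in L^1\cap L^\infty$. Taking $f=\omega(1)$ and using (3), we obtain a constant $A$ such that

$$
\|u(t)\|_\infty\le A/\sqrt t\qquad(t\ge1). \tag{5}
$$

## 3. Three lemmas on passive scalars

This section uses (5), but not the relation $u=K*\omega$.

Define the tracer and its second moment by

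$$
\rho(t)=P_{t,1}g_1,\qquad V(t)=\int|x|^2\rho(x,t)\,dx .
$$

Then $\rho(t)$ is a probability density in $\mathcal S$, and $V(1)=4$. Integration by parts gives

$$
V'=4+2\int (x\cdot u)\,\rho . \tag{6}
$$

By (5), $2|x||u|\le |x|^2/(2t)+2A^2$. Hence $(V/\sqrt t)'\le(4+2A^2)/\sqrt t$, and so $V\le(8+4A^2)t$. Since $[\rho(t)]_t$ is also bounded, there is a constant $M$ such that

$$
\|\rho(t)\|_\infty\le M/t,\qquad V(t)\le Mt\qquad(t\ge1). \tag{7}
$$

**Lemma 1 (lower bound).** *If $0\le f\in L^1$ and $1\le s<t$, then*

$$
P_{t,s}f\ \ge\ (s/t)^{A^2/2}\,\bigl(g_{t-s}*\sqrt f\,\bigr)^2 .
$$

*Proof.* Let $\varphi\in\mathcal S$ be real and let $h(t)=g_{t-s}*\varphi$. Since $h$ solves the heat equation,

$$
L(h^2)=2h\,u\cdot\nabla h-2|\nabla h|^2\le\tfrac12|u|^2h^2\le\frac{A^2}{2t}h^2 .
$$

Thus $(s/t)^{A^2/2}h^2$ is a bounded subsolution equal to $\varphi^2$ at time $s$. The maximum principle gives

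$$
(s/t)^{A^2/2}(g_{t-s}*\varphi)^2\le P_{t,s}(\varphi^2).
$$

As functions of $\varphi$, both sides are continuous from $L^2$ to $L^1$. By density we may take $\varphi=\sqrt f$. ∎

**Lemma 2 (opposite signs cancel).** *If $f\in L^1$ and $\int f=0$, then $[P_{t,1}f]_t\to0$ as $t\to\infty$.*

*Proof.* Write $\theta(t)=P_{t,1}f$ and $m(t)=\|\theta(t)\|_1$. By (4), $[\theta(t)]_t\le C\,m(t/2)$ for $t\ge2$, so it suffices to prove that $m(t)\to0$.

Bounded, compactly supported functions of integral zero are dense among $L^1$ functions of integral zero. Since $P_{t,1}$ is a linear contraction on $L^1$, we may assume that $f$ is such a function. After multiplying it by a constant, we may assume that $|f|\le g_1$. Then $|\theta|\le\rho$.

The function $m$ is nonincreasing. Suppose that its limit $\ell$ is positive. Fix $R$ with $M/R^2\le\ell/4$, and let $B_t=\{|x|\le R\sqrt t\}$. Let $\theta_+$ and $\theta_-$ be the positive and negative parts of $\theta(t)$. Each has mass $m(t)/2\ge\ell/2$. By (7) and Chebyshev's inequality, at most $\ell/4$ of that mass lies outside $B_t$. Since also $\theta_\pm\le M/t$,

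$$
\int_{B_t}\sqrt{\theta_\pm}\ \ge\ \sqrt{\frac tM}\int_{B_t}\theta_\pm\ \ge\ \frac\ell4\sqrt{\frac tM}.
$$

For $x,y\in B_t$ we have $g_t(x-y)\ge e^{-R^2}/(4\pi t)$. Lemma 1 therefore gives, for both signs,

$$
P_{2t,t}\theta_\pm\ge \frac ct\quad\text{on }B_t,\qquad\text{where}\quad c=\frac{2^{-A^2/2}}{M}\Bigl(\frac{\ell\, e^{-R^2}}{16\pi}\Bigr)^2>0 .
$$

Now $\theta(2t)=P_{2t,t}\theta_+-P_{2t,t}\theta_-$. Using $|a-b|=a+b-2\min(a,b)$ and conservation of mass, we get

$$
m(2t)=m(t)-2\int\min\bigl(P_{2t,t}\theta_+,\,P_{2t,t}\theta_-\bigr)\le m(t)-2\pi R^2c .
$$

Letting $t\to\infty$ gives $\ell\le\ell-2\pi R^2c$, a contradiction. ∎

**Lemma 3 (the second moment determines the profile).** *For $t\ge1$,*

$$
\tfrac12\|\rho(t)-g_t\|_1^2\le\frac{V(t)}{4t}-1 . \tag{8}
$$

*If $V(t)/t\to4$ as $t\to\infty$, then $[\rho(t)-g_t]_t\to0$.*

*Proof.* Since $\sqrt{g_1}=4\sqrt\pi\,g_2$, Lemma 1 gives $\rho(t)\ge16\pi\,t^{-A^2/2}g_{t+1}^2$. Hence $\rho>0$, and $|\log\rho|\le C_T(1+|x|^2)$ for $1\le t\le T$. As $\rho\in C^1([1,\infty);\mathcal S)$, we may differentiate $\int\rho\log\rho$ under the integral sign and integrate by parts on large discs, with boundary terms tending to zero. The drift contributes $-\int\operatorname{div}(u\,\rho\log\rho)=0$, so

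$$
\frac d{dt}\int\rho\log\rho=-F,\qquad F=\int\frac{|\nabla\rho|^2}{\rho}<\infty .
$$

Using $\int x\cdot\nabla\rho=-2$, we find that the two integrals in (2) are

$$
H=\int\rho\log\frac\rho{g_t}=\int\rho\log\rho+\frac V{4t}+\log(4\pi t),
$$

$$
I=\int\rho\,\Bigl|\nabla\log\rho+\frac x{2t}\Bigr|^2=F-\frac2t+\frac V{4t^2}.
$$

It follows that $H'=-I+(V'-4)/(4t)$. Since $H\le tI$ by (2),

$$
(tH)'=H-tI+\frac{V'-4}{4}\le\frac{V'-4}{4}.
$$

Integrating from $H(1)=0$ and $V(1)=4$ gives $tH\le V/4-t$. The first inequality in (2) now yields (8).

Suppose that $V(t)/t\to4$, and put $z(t)=\rho(t)-g_t$. By (8), $\|z(t)\|_1\to0$. By (5), $|Lz|=|u\cdot\nabla g_t|\le Ct^{-2}$, so the maximum principle gives

$$
|z(t)-P_{t,s}z(s)|\le C\Bigl(\frac1s-\frac1t\Bigr).
$$

Take $s=\lambda t$, with $0<\lambda<1$ and $t\ge1/\lambda$. By (4),

$$
t\|z(t)\|_\infty\le\frac{C}{1-\lambda}\|z(\lambda t)\|_1+C\Bigl(\frac1\lambda-1\Bigr),
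$$

where $C$ does not depend on $\lambda$. Letting $t\to\infty$ and then $\lambda\to1$ shows that $t\|z(t)\|_\infty\to0$. ∎

## 4. Proof of the theorem

Put

$$
\theta(t)=\omega(t)-\alpha\rho(t)=P_{t,1}\bigl(\omega(1)-\alpha g_1\bigr).
$$

This function has integral zero, so $[\theta(t)]_t\to0$ by Lemma 2.

Insert $u=\alpha K*\rho+K*\theta$ into (6). The first term contributes nothing, because $K$ is odd and $x\cdot K(x)=0$:

$$
\int x\cdot(K*\rho)\,\rho=\frac12\iint(x-y)\cdot K(x-y)\,\rho(x)\rho(y)\,dx\,dy=0 .
$$

The symmetrization is justified because $|K|*\rho$ is bounded and $|x|\rho$ is integrable. Hence, by the Cauchy–Schwarz inequality, (3) and (7),

$$
|V'(t)-4|\le2\,\|K*\theta(t)\|_\infty\sqrt{V(t)}\le C\,[\theta(t)]_t\longrightarrow0 .
$$

Therefore $V(t)/t\to4$, and Lemma 3 gives $[\rho(t)-g_t]_t\to0$. Finally,

$$
[\omega(t)-\alpha g_t]_t\le[\theta(t)]_t+|\alpha|\,[\rho(t)-g_t]_t\longrightarrow0 .
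$$

By (3), this proves both assertions of the theorem, for all $1\le p\le\infty$ and $2<q\le\infty$. ∎
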